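\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Sur}{\mathcal{S}}
\newcommand{\Gra}{\mathcal{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\emax}{e_{\max}}

\title{On the Density of Adjacency Graphs\\ of Convex-Polyhedral Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We ask how many pairs of polygons can share a side in a surface,
  possibly with boundary, that consists of $n$ convex polygons
  in~$\RR^3$.  Arseneva et al.\ (2021) showed that the maximum is in
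  $\Omega(n\log n)$ and in $\bigO(n^{9/5})$, and Schulz (2023) lowered
  the upper bound to $\bigO(n^{5/3})$.

  We improve both bounds.  We construct surfaces with
  $\Omega\big(n(\log n/\log\log n)^2\big)$ adjacencies.  Hence the
  hypercubes, which were realized by McMullen et al.\ (1983), are not
  the densest realizable graphs.  On the other hand, we prove that the
  number of adjacencies is in $\bigO(n^{4/3+\eps})$ for every
  $\eps>0$.
\end{abstract}

\section{Introduction}

A convex polyhedron with $n$ faces has fewer than $3n$ pairs of
adjacent faces, because its adjacency graph is planar.  For a surface
of arbitrary topology, Euler's formula gives no such bound.  Indeed,
with nonconvex polygons every graph occurs as an adjacency
graph~\cite{AKKLSVW}.  With convex polygons there are geometric
obstructions, and it is open how much they limit the number of
adjacencies.  In this paper we narrow the gap from both sides.

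\subparagraph{Our model.}

We use the model and the terminology of Arseneva et
al.~\cite{AKKLSVW}.  Polygons have \emph{corners} and \emph{sides},
whereas graphs have vertices and edges.  A \emph{convex-polyhedral
surface}~$\Sur$ is a finite set of closed, strictly convex polygons
in~$\RR^3$ with two properties:
\begin{itemize}
\item any two polygons are disjoint, or they intersect in exactly one
  common corner or in exactly one common side;
\item no side belongs to three polygons.
\end{itemize}
Sides may remain unshared, so the surface can have a boundary.  The
\emph{adjacency graph}~$\Gra(\Sur)$ has a vertex for each polygon and
an edge for each shared side.  A graph is \emph{realizable} if it is
isomorphic to some~$\Gra(\Sur)$.  We write $\emax(n)$ for the largest
number of edges of a realizable graph with $n$ vertices.  Throughout,
$[n]=\{1,\dots,n\}$, and logarithms are binary.

\subparagraph{Surfaces of high genus.}

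McMullen, Schulz, and Wills~\cite{MSW} built closed surfaces from
convex polygons whose genus is superlinear in the number of polygons;
see also Ziegler~\cite{Ziegler}.  Arseneva et al.~\cite{AKKLSVW}
observed that this construction realizes all hypercubes.  This gives
$\emax(n)\in\Omega(n\log n)$, which to our knowledge has remained the
best lower bound.

\subparagraph{Contact representations.}

If edges are represented by shared corners, then convex polygons
in~$\RR^3$ can represent every graph, as Evans et al.~\cite{Evans}
showed.  For shared sides, Arseneva et al.\ proved that $K_{5,81}$ is
not realizable.  They deduced $\emax(n)\in\bigO(n^{9/5})$ from the
K\H{o}v\'ari--S\'os--Tur\'an Theorem and asked for the true growth
of~$\emax$.  Schulz~\cite{Schulz} excluded $K_{3,250}$ and thereby
obtained $\bigO(n^{5/3})$, the best upper bound that we are aware of.
This approach cannot give a smaller exponent, since every~$K_{2,t}$ is
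planar and hence realizable~\cite{AKKLSVW}.

\subparagraph{Contribution and organization.}

In Section~\ref{sec:lower} we construct surfaces with $m^{\bigO(m)}$
polygons and average degree $\Omega(m^2)$ (Theorem~\ref{thm:lower}).
They consist of small red polygons and long, thin blue polygons.  The
blue neighbors of a red polygon avoid each other because they bend by
very different amounts.  We obtain $m^2$ such amounts from a quadratic
form in $2m$ variables, by restricting it to lines in $m^2$
directions.  The same principle underlies the local decoding of
quadratic Reed--Muller codes; see~\cite{Yekhanin}.  The red polygons
lie in planes of the standard contact structure of the Heisenberg
group.

In Section~\ref{sec:upper} we show that realizable graphs have
$\bigO(n^{4/3+\eps})$ edges (Theorem~\ref{thm:upper}).  Instead of a
fixed subgraph, we exclude a geometric pattern, in which a few planes
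cut many polygons in the same way.  Like Schulz~\cite{Schulz}, we use
the points in which the supporting lines of two sides of a polygon
meet.  We find the pattern by means of cuttings, following the
approach of Clarkson et al.~\cite{CEGSW} to point--line incidences.

We combine the two results in Section~\ref{sec:density}.  They do not
determine the order of growth of~$\emax$; see Section~\ref{sec:open}.

\section{Surfaces Denser than Hypercubes}
\label{sec:lower}

We begin with the positive result.

\begin{theorem}\label{thm:lower}
  For every integer $m\ge2$, there exists a convex-polyhedral surface
  with $N\le m^{\bigO(m)}$ polygons whose adjacency graph is bipartite
  and has at least $m^2N/3$ edges.
\end{theorem}

We first define the graph and then the polygons.  Afterwards we check
that the polygons intersect only where they should.

\subsection{The Graph}

Let $d=m^2$ and $r=2m+3$.  We write vectors of~$\RR^r$ as
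$v=(x,y,s,\xi,\eta)$ with $\xi,\eta\in\RR^m$.  Every $k\in[d]$ has a
unique representation $k=(a-1)m+b$ with $a,b\in[m]$, and we set
\[
  c_k=(1,\;k,\;k^2,\;e_a,\;e_b),
\]
where $e_1,\dots,e_m$ are the standard unit vectors of~$\RR^m$.

A \emph{site} is a pair $(v,z)\in\ZZ^r\times\ZZ$ whose first
coordinate~$x$ lies in~$[d]$.  A \emph{track} of \emph{class}
$k\in[d]$ is a map
\[
  T(i)=(v_0+ic_k,\;z_0-iy_0),\qquad i\in\RR,
\]
where $v_0=(0,y_0,\dots)\in\ZZ^r$ and $z_0\in\ZZ$.  The sites
\emph{on}~$T$ are $T(1),\dots,T(d)$.  Each site lies on exactly one
track of each class.  For $k\ne k'$, some coordinate of $c_k-c_{k'}$
equals $\pm1$.  Hence tracks $T$ and~$T'$ of different classes satisfy
\begin{equation}\label{eq:integer}
  T(\lambda)=T'(\lambda)\quad\Longrightarrow\quad\lambda\in\ZZ .
\end{equation}

Let $M=2rd^3$.  The blue vertices of our graph~$G$ are the tracks, of
all classes, with $v_0\in\{0\}\times[M]^{r-1}$ and $z_0\in[M^2]$.  The
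red vertices are the sites on these tracks, and each track is adjacent
to its $d$ sites.  There are $B=dM^{r+1}$ blue vertices and $dB$
edges.  By considering the range of each coordinate, we see that the
number of red vertices is at most
\[
  d\,(M+d^3)^{r-1}(M^2+dM)\le B\Big(1+\frac1{2r}\Big)^r<2B .
\]
Thus $G$ has $N\le3B=m^{\bigO(m)}$ vertices and at least $dN/3$ edges.

\subsection{The Polygons}

Let $\delta=1/(10d^2)$.  We choose a linear form $\ell$ on~$\RR^r$
whose coefficients, together with~$1$, are linearly independent
over~$\mathbb{Q}$.  We take it so close to the form $v\mapsto\delta s$
that $|\ell(c_k)-\delta k^2|\le\delta/10$ for all $k\in[d]$.  The
independence means that
\begin{equation}\label{eq:inj}
  (v,z)\mapsto z+\ell(v)\quad\text{is injective on }
  \mathbb{Q}^r\times\mathbb{Q}.
\end{equation}
For $k\in[d]$ and $k<k'\le d$, let
\[
  J_k=\Big[2\delta k-\frac\delta2,\;2\delta k+\frac\delta2\Big]
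  \qquad\text{and}\qquad
  \gamma_{kk'}=\frac{\ell(c_{k'})-\ell(c_k)}{k'-k}.
\]
We have $J_k\subset(0,3\delta d)\subset(0,1/2)$.  Since
$|\gamma_{kk'}-\delta(k+k')|\le\delta/5$, we also have
\begin{equation}\label{eq:between}
  \max J_k<\gamma_{kk'}<\min J_{k'} .
\end{equation}
Finally, for a parameter $\eps\ge0$ that we choose last, we define the
quadratic form
\[
  q(v)=\Big(\sum_{a=1}^m\eps^{(a-1)m}\xi_a\Big)
       \Big(\sum_{b=1}^m\eps^{b}\eta_b\Big).
\]
It satisfies $q(c_k)=\eps^k$, and it vanishes identically for
$\eps=0$.

Let $X,Y,Z$ be the coordinates of~$\RR^3$, with $Z$ vertical.  To a
site $S=(v,z)$ we assign the plane
\[
  H_S\colon\quad Z=xY-yX+z+\ell(v)-q(v).
\]
For a track~$T$ of class~$k$, define $\beta_T$ by
$q(v_0+ic_k)=q(v_0)+\beta_Ti+\eps^ki^2$.  To~$T$ we assign the
vertical plane
\[
  H_T\colon\quad Y=(k+2\eps^k)X+y_0-\ell(c_k)+\beta_T .
\]
With $h_T(X)=-y_0X+z_0+\ell(v_0)-q(v_0)$, the equation of $H_{T(i)}$
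reads
\[
  Z=h_T(X)+i\,\big(Y-kX-y_0+\ell(c_k)-\beta_T\big)-\eps^ki^2 .
\]
Within~$H_T$, the line $H_T\cap H_{T(i)}$ is therefore given by
\begin{equation}\label{eq:trace}
  Z=h_T(X)+\eps^k(2iX-i^2).
\end{equation}
For $i\in[d]$, let $\sigma(T,i)$ be the segment of this line on which
$X-i\in J_k$.

The \emph{blue polygon}~$P_T$ is the convex hull of
$\sigma(T,1),\dots,\sigma(T,d)$.  The \emph{red polygon}~$P_S$ is the
convex hull of the $d$ segments $\sigma(T,x)$, where $T$ ranges over
all tracks through~$S$, including those that are not vertices of~$G$.

All these sets depend continuously on~$\eps$.  We record what they
look like for $\eps=0$.  If $S$ lies on a track~$T$ of class~$k$, then
$H_T$ has the equation
\begin{equation}\label{eq:local}
  Y-y=k(X-x)-\ell(c_k).
\end{equation}
For $0<X-x<3\delta d$, both $k(X-x)$ and $\ell(c_k)$ lie in $(0,0.3)$.
Hence all points of~$P_S$ satisfy
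\begin{equation}\label{eq:box}
  0<X-x<3\delta d\qquad\text{and}\qquad|Y-y|<0.3 .
\end{equation}
By~\eqref{eq:trace}, the set~$P_T$ degenerates to a segment with
$1<X<d+1/2$ on the line
\begin{equation}\label{eq:line}
  Y=kX+y_0-\ell(c_k),\qquad Z=-y_0X+z_0+\ell(v_0),
\end{equation}
and this line is contained in each of the planes~$H_{T(i)}$.

\subsection{The Intersections}

\begin{lemma}\label{lem:shape}
  For all sufficiently small $\eps>0$, the polygon of each vertex
  of~$G$ is a strictly convex $2d$-gon.  The polygons of adjacent
  vertices intersect exactly in a common side.
\end{lemma}

\begin{proof}
  Consider a track~$T$.  Since $2iX-i^2=X^2-(X-i)^2$, the $i$-th of
  the lines~\eqref{eq:trace} is strictly above all the others where
  $|X-i|<1/2$.  In particular, this holds along $\sigma(T,i)$.  Hence
  each of the $d$ disjoint segments is a side of~$P_T$, and their $2d$
  endpoints are the extreme points of~$P_T$.

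  Consider a site~$S$, and project its segments to the $XY$-plane.
  For $\eps=0$ they lie on the lines~\eqref{eq:local}.  The lines of
  slopes $k<k'$ cross at $X-x=\gamma_{kk'}$.  By~\eqref{eq:between},
  each segment lies strictly above the other $d-1$ lines in
  $Y$-direction.  This remains true for small $\eps>0$.  As before,
  $P_S$ is a $2d$-gon that has the segments as sides.  Moreover, if
  $S=T(i)$, then $P_S\cap H_T=\sigma(T,i)$, and so
  $P_S\cap P_T=\sigma(T,i)$.
\end{proof}

\begin{lemma}\label{lem:disjoint}
  For all sufficiently small $\eps>0$, the polygons of any two
  nonadjacent vertices of~$G$ are disjoint.
\end{lemma}

\begin{proof}
  There are finitely many pairs to consider, and compact sets that are
  disjoint for $\eps=0$ remain disjoint for small~$\eps$.  In the
  first three cases we therefore set $\eps=0$.

  \medskip\noindent\textbf{Case 1:} \emph{Two sites.}  If they differ
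  in $(x,y)$, then their polygons are disjoint by~\eqref{eq:box}.
  Otherwise their planes are parallel, and they are distinct
  by~\eqref{eq:inj}.

  \medskip\noindent\textbf{Case 2:} \emph{A site $S$ and a track $T$
    that does not contain it.}  Suppose that $(X,Y,Z)$ is a common
  point.  By~\eqref{eq:box} and~\eqref{eq:line},
  \[
    |y-kx-y_0|\le|Y-y|+|k(X-x)-\ell(c_k)|<1 .
  \]
  So $y=y_0+kx$, that is, the distinct sites $S$ and~$T(x)$ agree in
  $(x,y)$.  As in Case~1, their planes are disjoint.  But one of them
  contains~$P_S$ and the other contains~$P_T$, a contradiction.

  \medskip\noindent\textbf{Case 3:} \emph{Two tracks $T$ and $T'$
    without a common site.}  We mark the parameters of~$T'$ with
  primes.  Suppose that $P_T$ and~$P_{T'}$ meet.  If $k=k'$,
  then~\eqref{eq:line} gives $y_0=y_0'$ and
  $z_0+\ell(v_0)=z_0'+\ell(v_0')$, so $T=T'$ by~\eqref{eq:inj}.  Thus
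  we may assume that $k<k'$.  The first equation of~\eqref{eq:line}
  shows that the common point has $X=\lambda+\gamma_{kk'}$, where
  $\lambda=(y_0-y_0')/(k'-k)$ is rational.  We have
  $(y_0-y_0')\gamma_{kk'}=\lambda\,\ell(c_{k'}-c_k)$, so the second
  equation gives
  \[
    z_0-\lambda y_0+\ell(v_0+\lambda c_k)
    =z_0'-\lambda y_0'+\ell(v_0'+\lambda c_{k'}).
  \]
  Now $T(\lambda)=T'(\lambda)$ by~\eqref{eq:inj}, and $\lambda$ is an
  integer by~\eqref{eq:integer}.  From $1<X<d+1/2$ and
  $0<\gamma_{kk'}<1/2$ we get $\lambda\in[d]$.  So the tracks have a
  common site, a contradiction.

  \medskip\noindent\textbf{Case 4:} \emph{Two tracks $T$ and $T'$ of
    classes $k<k'$ with a common site $S=T(i)=T'(i)$.}  Let $\eps>0$
  be small.  The planes $H_T$ and~$H_{T'}$ meet in a vertical
  line~$V$, whose $X$-coordinate tends to $i+\gamma_{kk'}$ as
  $\eps\to0$.  We compare the two polygons on~$V$ by their vertical
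  heights above~$H_S$.

  Describe a point of~$H_T$ by $(X,g)$, where $\eps^kg$ is its height
  above~$H_S$.  By~\eqref{eq:trace}, the polygon~$P_T$ does not depend
  on~$\eps$ in these coordinates.  It lies in the halfplane $g\ge0$,
  and it meets the line $g=0$ only where $X-i\in J_k$.  We have
  $\gamma_{kk'}\notin J_k$.  Hence, by compactness, there is a $c>0$
  such that, for all small~$\eps$, every point of $P_T\cap V$ has
  height at least~$c\,\eps^k$.  The same description of~$P_{T'}$ shows
  that all its points have height at most $C\eps^{k'}$, where $C$ does
  not depend on~$\eps$.  Since $k'>k$, the polygons are disjoint for
  small~$\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  Fix an $\eps>0$ for which Lemmas~\ref{lem:shape}
  and~\ref{lem:disjoint} hold.  Polygons of the same color are
  disjoint, so no point lies in three polygons.  Hence the polygons
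  form a convex-polyhedral surface with adjacency graph~$G$.
\end{proof}

\section{Obstructions to High Density}
\label{sec:upper}

We now turn to the negative result.

\begin{theorem}\label{thm:upper}
  For every $\alpha>4/3$, the adjacency graph of a convex-polyhedral
  surface with $n$ polygons has $\bigO(n^\alpha)$ edges.
\end{theorem}

After some definitions, we describe a pattern that can carry only few
adjacencies (Lemma~\ref{lem:pattern}).  We then show that, in a
counterexample to the theorem, this pattern would carry a constant
fraction of all adjacencies.

\subsection{Fronts and Caps}

Let $\Sur$ be a convex-polyhedral surface with $n$ polygons.  We
denote the supporting plane of a polygon~$A$ by~$H_A$.  We fix a
linear function~$t$ on~$\RR^3$ that is not constant on any side, and
we call it \emph{time}.  The \emph{lifetime} of~$A$ is the interior of
the interval~$t(A)$.  The earliest and the latest corner split the
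boundary of~$A$ into two chains.  We select one of them as the
\emph{front} of~$A$.  For $\tau$ in the lifetime, the points of~$A$ at
time~$\tau$ form a segment.  Let $p_A(\tau)$ be its endpoint on the
front.  All these segments are parallel; let $u_A$ be their direction,
oriented towards the front.

A \emph{contact} is a side that is shared by two noncoplanar polygons
and lies on the fronts of both.  For each contact~$e$, we pick a
point~$x_e$ in its relative interior such that the times $t_e=t(x_e)$
are distinct.  We say that $e$ lies in a region or in a time interval
if $x_e$ or~$t_e$ does.

The polygons in any one plane have a planar adjacency graph, so at
most $3n$ shared sides belong to coplanar polygons.  If the fronts are
selected at random, then each of the other shared sides is a contact
with probability~$1/4$.  We select the fronts such that the number~$E$
of contacts satisfies
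\begin{equation}\label{eq:quarter}
  E\ge\big(|E(\Gra(\Sur))|-3n\big)/4 .
\end{equation}

An affine function $R\colon\RR^3\to\RR$ \emph{cuts a cap} from~$A$ if
there are times $\tau<\tau^*<\tau'$ in the lifetime of~$A$ with
\[
  R(p_A(\tau))\le0,\qquad R(p_A(\tau^*))>0,\qquad R(p_A(\tau'))\le0 .
\]
This has three consequences.
\begin{itemize}
\item The function $R$ is strictly increasing in direction~$u_A$.
  Indeed, we reach $p_A(\tau^*)$ in this direction from a point of the
  chord $p_A(\tau)p_A(\tau')$, on which $R\le0$.
\item The function $R\circ p_A$ is therefore concave.  It is positive
  exactly on an open interval $I(A,R)\subseteq(\tau,\tau')$.
\item At each time in $I(A,R)$, there is a unique point of~$H_A$ with
  $R=0$.  It lies on the chord that joins the points of the front at
  the two ends of $I(A,R)$, and it does not lie on the front.  Hence
  it is in the relative interior of~$A$.
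\end{itemize}

\subsection{A Forbidden Pattern}

For the rest of this section, let $k=300$.  Given affine functions
$R_0,\dots,R_{k-1}$ and times $\tau_0<\dots<\tau_k$, we define for
each $i\in[k]$ the \emph{window}
\[
  Z_i=\big\{p\in\RR^3:\ \tau_{i-1}<t(p)<\tau_i,\ \ R_0(p)\ge0,\ \
  R_1(p),\dots,R_{k-1}(p)\le0\big\}.
\]

\begin{lemma}\label{lem:pattern}
  Let $\mathcal B\subseteq\Sur$ be a set of blue polygons with
  positive integer weights~$w_A$.  Suppose that every $A\in\mathcal B$
  satisfies the following conditions.
  \begin{enumerate}
  \item[(i)] Each of $R_0,\dots,R_{k-1}$ cuts a cap from~$A$.
    Moreover, $[\tau_0,\tau_k]\subset I(A,R_0)$, and
    $\tau_j\in I(A,R_j)$ for all $j\in[k-1]$.
  \item[(ii)] Each window contains at least $w_A$ contacts of~$A$.
  \end{enumerate}
  If $n$ is sufficiently large, then the total weight
  $W=\sum_{A\in\mathcal B}w_A$ is at most $2(k+1)\,n^{7/6}$.
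\end{lemma}

\begin{proof}
  At each time in $[\tau_0,\tau_k]$, every blue polygon has exactly
  one point with $R_0=0$, which we call its \emph{foot}.  The feet lie
  on a common line.  They are distinct, because they are interior
  points of their polygons.  By continuity, their order along the line
  does not change over time.  This defines a linear order~$<$
  on~$\mathcal B$.  We say that two distinct blue polygons $A$ and~$B$
  are \emph{close in}~$Z_i$ if $H_A\cap H_B$ meets~$Z_i$.  We prove
  three properties of this relation and then count.

  \medskip\noindent\textbf{Claim 1:} \emph{Two blue polygons are close
    in at most one window.}  Otherwise, the segment between two
  witnesses contains a point $p\in H_A\cap H_B$ at some time~$\tau_j$
  with $j\in[k-1]$.  It satisfies $R_0(p)\ge0$ and
  $R_j(p)\le0<R_j(p_A(\tau_j))$.  Both functions increase in
  direction~$u_A$.  So $p$ lies on the segment from the foot of~$A$
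  to~$p_A(\tau_j)$, and $p\ne p_A(\tau_j)$.  Hence $p$ is an interior
  point of~$A$.  The same holds for~$B$, which is impossible.

  \medskip\noindent\textbf{Claim 2:} \emph{If $A<C<B$, and $A$ and $B$
    are close in~$Z_i$, then $C$ is close to $A$ or to~$B$ in~$Z_i$.}
  Let $p\in H_A\cap H_B\cap Z_i$, and let $a,c,b$ be the three feet at
  time~$t(p)$.  We reach~$p$ from~$a$ in direction~$u_A$ and from~$b$
  in direction~$u_B$.  All functions~$R_j$ increase in these
  directions, so the segments $ap$ and~$bp$ lie in~$Z_i$.  The points
  of~$H_C$ at time~$t(p)$ form a line that crosses the segment~$ab$
  in~$c$.  This line meets $ap\subset H_A$ or $bp\subset H_B$, which
  proves the claim.

  \medskip
  Fix a window~$Z_i$.  For every blue polygon~$A$, mark $w_A$ pairs
  $(A,e)$, where $e$ is a contact of~$A$ in~$Z_i$.

  \medskip\noindent\textbf{Claim 3:} \emph{The $W$ marked pairs can be
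    partitioned into at most $(k+1)n$ groups such that the blue
    polygons of each group are distinct and pairwise close in~$Z_i$.}
  We first group the pairs $(A,e)$ by the other polygon~$P$ of~$e$.
  Since two polygons share at most one side, this makes the blue
  polygons of a group distinct.  Let $v_e$ be the direction of~$e$,
  scaled such that $t(v_e)=1$.  For fixed~$P$, these vectors lie on a
  line.  We subdivide the group of~$P$ according to which of
  $R_0,\dots,R_{k-1}$ are nondecreasing in direction~$v_e$.  Each of
  these $k$ properties changes at most once along the line, so we
  obtain at most $k+1$ groups for~$P$.

  Let $(A,e)$ and $(B,f)$ be in the same group, with $t_e<t_f$.  Both
  sides are on the front of~$P$.  By strict convexity, their
  supporting lines meet in a point $p=x_e+\lambda v_e=x_f-\mu v_f$
  with $\lambda,\mu>0$.  Each of the functions $t,R_0,\dots,R_{k-1}$
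  is monotone along the path $x_e\,p\,x_f$, whose endpoints are
  in~$Z_i$.  Hence $p\in Z_i$.  As $p\in H_A\cap H_B$, the claim
  follows.

  \medskip
  We now take a balanced binary tree whose leaves are the blue
  polygons in the order~$<$.  Its depth is at most
  $L=\lceil\log n\rceil$.  The \emph{pivot} of an inner node is the
  last leaf of its left subtree.  Let $c_i(A)$ be the number of inner
  nodes above~$A$ whose pivot differs from~$A$ and is close to~$A$
  in~$Z_i$.  By Claim~1,
  \begin{equation}\label{eq:budget}
    c_1(A)+\dots+c_k(A)\le L .
  \end{equation}

  Let $Q$ be the set of blue polygons of one group for~$Z_i$.  For an
  inner node~$\nu$ with pivot~$C$, let $l_\nu$ and~$r_\nu$ be the
  numbers of members of~$Q$ in its left and right subtree.  Suppose
  that some member on the right is not close to~$C$ in~$Z_i$.  Then
  $C\notin Q$, and by Claim~2 all members on the left are close to~$C$
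  in~$Z_i$.  So in either case $\nu$ is counted in $c_i(A)$ for at
  least $\min(l_\nu,r_\nu)$ members~$A$ of~$Q$.

  Let $h$ be the binary entropy function.  We use the standard
  estimate $h(\rho)\le2\sqrt{\rho(1-\rho)}$.  Telescoping over the
  inner nodes with $l_\nu+r_\nu>0$ and applying the Cauchy--Schwarz
  inequality, we get
  \[
    |Q|\log|Q|
    =\sum_\nu(l_\nu+r_\nu)\,h\Big(\frac{l_\nu}{l_\nu+r_\nu}\Big)
    \le2\sum_\nu\sqrt{l_\nu r_\nu}
    \le2\sqrt{\sum_\nu\min(l_\nu,r_\nu)}\;\sqrt{L|Q|}.
  \]
  In the last step we used $\sum_\nu\max(l_\nu,r_\nu)\le L|Q|$.
  Therefore
  \[
    \sum_{A\in Q}c_i(A)\ge\sum_\nu\min(l_\nu,r_\nu)
    \ge\frac{|Q|\log^2|Q|}{4L}.
  \]

  Suppose that $W>2(k+1)n^{7/6}$.  By Claim~3, at least $W/2$ marked
  pairs are in groups of size at least~$n^{1/6}$.  Each blue
  polygon~$A$ occurs in $w_A$ groups.  Summing over the groups yields
  \[
    \sum_{A\in\mathcal B}w_A\,c_i(A)\ge\frac{W\log^2n}{288\,L}.
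  \]
  We sum this over $i\in[k]$ and compare with~\eqref{eq:budget}.  The
  result is $k\le288\,(L/\log n)^2$, which is false for large~$n$.
\end{proof}

\subsection{Separating Points from Lines}

Our only external geometric tool is the Cutting
Lemma~\cite{CF,Matousek}, in its version for lines with
multiplicities.  A line \emph{crosses} a set if it meets the set but
does not contain it.  The lemma states that, for every family of $n$
lines in the plane and every $r\ge1$, the plane can be subdivided into
$\bigO(r^2)$ possibly unbounded triangles whose interiors are each
crossed by at most $n/r$ of the lines.  We call the relatively open
faces of these triangles, of all dimensions, \emph{cells}.  The cells
cover the plane, and each of them is crossed by at most $n/r$ lines.

A \emph{tile} is the convex hull of at most eleven points in a plane.
The following lemma is a form of the usual primal--dual use of
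cuttings.

\begin{lemma}\label{lem:tiles}
  Let $r\ge2$ and $n\ge r^3$.  Let $U$ be a family of at most $n$
  points and $V$ a family of at most $n$ lines in the plane, with
  repetitions allowed.  Then there are $\bigO(r^4)$ tiles and
  $\bigO(r^4)$ exceptional products $U'\times V'\subseteq U\times V$,
  each with $|U'|+|V'|\le4n/r^3$, such that the following holds.  If
  $(p,l)\in U\times V$ is in no exceptional product and $p\notin l$,
  then some tile contains~$p$ and is disjoint from~$l$.
\end{lemma}

\begin{proof}
  Suppose that a finite set lies in a relatively open convex region
  with at most $s$ sides.  Then it lies in the convex hull of at most
  $s+4$ points of the region: move the sides slightly inwards and
  intersect with a large square.  We call this \emph{shrinking} the
  region.

  Apply the Cutting Lemma to~$V$, and assign each point of~$U$ to one
  cell that contains it.  Shrink each cell to a tile around its
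  points.  This takes care of all pairs in which the line does not
  cross the cell of the point.  Split the points of each cell into as
  few groups of size at most $\lceil n/r^2\rceil$ as possible.  There
  are $\bigO(r^2)$ groups in total.  For each group~$U_1$, it remains
  to consider a family~$V_1$ of at most $n/r$ lines.

  We may assume that no line is vertical.  We pass to the dual plane
  and apply the Cutting Lemma to the lines dual to~$U_1$.  We assign
  the points dual to~$V_1$ to cells and split them, cell by cell, into
  $\bigO(r^2)$ groups~$V'$ of size at most $\lceil n/r^3\rceil$.  Let
  $U'$ consist of the at most $2n/r^3$ points of~$U_1$ whose duals
  cross the cell of~$V'$.  We declare $U'\times V'$ exceptional.

  Shrinking the cell of~$V'$ gives at most seven lines in the primal
  plane such that every line of~$V'$, viewed as an affine function, is
  a convex combination of them.  Let $p\in U_1\setminus U'$ and
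  $l\in V'$ with $p\notin l$.  Then the dual of~$p$ misses the cell.
  So $p$ lies in the open region above all of these lines or in the
  open region below all of them.  Both regions are disjoint from every
  line of~$V'$.  We shrink them to two further tiles around the points
  of~$U_1$ that they contain.
\end{proof}

\subsection{Finding the Pattern}

Assume that Theorem~\ref{thm:upper} fails for some $\alpha>4/3$.  Then
there are arbitrarily large~$n$ with $\emax(n)\ge n^\alpha$ and
$\emax(n)/n^\alpha\ge\emax(n')/(n')^\alpha$ for all $n'\le n$.  Let
$\Sur$ be a surface that attains $\emax(n)$ for such an~$n$.  From now
on, $n$ is sufficiently large.  A \emph{constant} may depend
on~$\alpha$ and on the parameters of the statement at hand, but not on
$n$ or~$\Sur$.

By~\eqref{eq:quarter}, we have $E\ge\emax(n)/5$.  Put $d=E/n$; this
number tends to infinity with~$n$.  Every subset of~$\Sur$ is again a
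surface, and so
\begin{equation}\label{eq:sparse}
  \text{any $n'$ polygons have at most $5E\,(n'/n)^\alpha$ contacts
    among each other.}
\end{equation}

A \emph{grid} is a finite set of times that avoids all times~$t_e$ and
has all of them between its minimum and its maximum.  Its \emph{slabs}
are the closed intervals between consecutive grid times.  A contact
of~$A$ is \emph{$\eta$-light at}~$A$ if its slab contains at most
$\eta d$ contacts of~$A$.

\begin{lemma}\label{lem:light}
  For all $\eta,\theta>0$, there is a grid of constant size such that
  all but $\theta E$ contacts are $\eta$-light at one of their two
  polygons.
\end{lemma}

\begin{proof}
  Take a grid with $g$ slabs that each contain at most $2E/g$
  contacts.  In a given slab, at most $4E/(g\eta d)=4n/(g\eta)$
  polygons have more than $\eta d$ contacts.  By~\eqref{eq:sparse}, at
  most $5Eg\,(4/(g\eta))^\alpha$ contacts in total are light at
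  neither polygon.  For a large constant~$g$, this is at
  most~$\theta E$.
\end{proof}

\begin{lemma}\label{lem:caps}
  For every $\theta>0$ and every grid of constant size, there is a
  set~$\mathcal R$ of constantly many affine functions such that all
  but $\theta E$ contacts~$e$ have the following property.  If $A$ is
  a polygon of~$e$ whose lifetime contains the slab~$I$ of~$e$, then
  some $R\in\mathcal R$ cuts a cap from~$A$ with
  $t_e\in I(A,R)\subset I$.
\end{lemma}

\begin{proof}
  Let $g$ be the size of the grid.  For each grid time~$\tau$, we
  apply Lemma~\ref{lem:tiles} in the plane $t=\tau$.  The points are
  the points~$p_A(\tau)$, and the lines are the intersections with the
  planes~$H_P$; both families are indexed by polygons.  For each
  exceptional product, we discard all contacts among its at most
  $4n/r^3$ polygons.  By~\eqref{eq:sparse}, we discard
  $\bigO(g\,r^{4-3\alpha}E)$ contacts.  Since $\alpha>4/3$, this is at
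  most $\theta E/2$ for a large constant~$r$.  We also discard the at
  most $2gn\le\theta E/2$ contacts whose side contains a point at a
  grid time.

  For any two tiles at consecutive grid times, we write the convex
  hull of their union as an intersection of constantly many halfspaces
  $\{R\le0\}$.  Let $\mathcal R$ consist of all these functions~$R$.

  Consider a remaining contact~$e$ between $A$ and~$P$ whose slab
  $[\tau,\tau']$ lies in the lifetime of~$A$.  The plane~$H_P$ meets
  $A$ only in the side~$e$.  Hence $p_A(\tau)$ and $p_A(\tau')$ lie in
  the same open halfspace of~$H_P$.  Each of the two points lies in a
  tile that is disjoint from~$H_P$.  The convex hull of these two
  tiles is contained in the open halfspace, so it does not
  contain~$x_e=p_A(t_e)$.  Thus some $R\in\mathcal R$ is positive
  at~$p_A(t_e)$ and nonpositive at $p_A(\tau)$ and~$p_A(\tau')$, as
  required.
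\end{proof}

A \emph{gate} is a pair $(R,I)$ of an affine function and a closed
time interval.  A contact~$e$ of~$A$ \emph{passes} this gate
\emph{at}~$A$ if $R$ cuts a cap from~$A$, the time~$t_e$ is in the
interior of~$I$, and $I\subset I(A,R)$.  The \emph{load} of the gate
at~$A$ is the number of contacts of~$A$ in $I(A,R)$.

\begin{lemma}\label{lem:gates}
  For every $\eps>0$, there is a set of constantly many gates such
  that all but $\eps E$ contacts pass one of these gates, at one of
  their polygons, with load at most~$\eps d$.
\end{lemma}

\begin{proof}
  Let $\theta=\eps/18$.  For $j=1,2,3$ in turn, we choose a
  number~$\eta_j$, a grid, and a set~$\mathcal R_j$ as follows.  Put
  $\eta_j=\theta/(1+\sum_{i<j}\rho_i)$, where $\rho_i$ is the constant
  that bounds~$|\mathcal R_i|$.  The $j$-th grid is given by
  Lemma~\ref{lem:light} for $\eta_j$ and~$\theta$.  The
  set~$\mathcal R_j$ is given by Lemma~\ref{lem:caps} for this grid
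  and~$\theta$.  We discard the at most $6\theta E$ contacts that
  these lemmas exclude.  In the $j$-th grid, \emph{light} means
  $\eta_j$-light.

  For a polygon~$A$, call a slab of the $j$-th grid \emph{special} if
  it contains an endpoint of the lifetime of~$A$, or an endpoint of an
  interval $I(A,R)$ with $R\in\mathcal R_i$ and $i<j$.  There are at
  most $4(1+\sum_{i<j}\rho_i)$ such slabs.  We discard all contacts
  of~$A$ that lie in one of them and are light at~$A$ in the $j$-th
  grid.  These are at most $4\theta d$ contacts for each $A$ and~$j$,
  and so at most $12\theta E$ in total.

  Let $e$ be a remaining contact.  There are three grids, and $e$ has
  two polygons.  So $e$ is light at the same polygon~$A$ in two grids
  $i<j$.  Its slab in the $i$-th grid is not special and thus lies in
  the lifetime of~$A$.  Hence some $R\in\mathcal R_i$ cuts a cap
  from~$A$ such that $I(A,R)$ contains~$t_e$ and lies within this
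  slab.  In particular, $I(A,R)$ contains at most $\eta_id\le\eps d$
  contacts of~$A$.  The slab~$I$ of~$e$ in the $j$-th grid is not
  special either, so $I\subset I(A,R)$.  Thus $e$ passes the gate
  $(R,I)$ at~$A$.  There are only constantly many pairs $(R,I)$ of
  this form.
\end{proof}

We can now assemble the pattern of Lemma~\ref{lem:pattern}.  One gate
provides~$R_0$, and gates of much smaller load provide
$R_1,\dots,R_{k-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
  We apply Lemma~\ref{lem:gates} three times, with parameters
  $\eps_1,\eps_2,\eps_3$.  Let $N_j\ge1$ be the constant that bounds
  the size of the $j$-th set of gates.  We take $\eps_1=1/6$ and
  $\eps_j=1/(200k\max_{i<j}N_i)$ for $j=2,3$.  At least $E/2$ contacts
  pass a gate of each of the three sets within the respective load
  bound.  Each of these contacts does so twice at the same polygon.
  By the pigeonhole principle, there are indices $i<j$, a gate
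  $(R_0,[\tau_0,\tau_k])$ of the $i$-th set, and a set~$F$ of at least
  $E/(6N_i)$ pairs $(A,e)$ such that
  \begin{itemize}
  \item $e$ passes the gate $(R_0,[\tau_0,\tau_k])$ at~$A$, and
  \item $e$ passes some gate of the $j$-th set at~$A$ with load at
    most~$\eps_jd$.
  \end{itemize}

  Let $f_A$ be the number of pairs in~$F$ with polygon~$A$.  We keep
  only the polygons with $f_A\ge d/(12N_i)$.  They account for at
  least $E/(12N_i)$ pairs.  For each of them, let
  $w_A=\lfloor f_A/(2k)\rfloor$.  Since $d$ is large, we have
  $w_A\ge f_A/(4k)>4\eps_jd$.

  Sort the contacts~$e$ with $(A,e)\in F$ by time, and form $2k-1$
  consecutive blocks of $w_A$ contacts each.  For $h\in[k-1]$, the
  median contact of block~$2h$ passes a gate $(R_h,I_h)$ of the $j$-th
  set at~$A$ with load less than~$w_A/4$.  Consequently, the interval
  $I(A,R_h)$ lies strictly between the blocks $2h-1$ and~$2h+1$.  Let
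  $\tau_h$ be the midpoint of~$I_h$.  Then $\tau_0<\dots<\tau_k$, and
  $A$ satisfies condition~(i) of Lemma~\ref{lem:pattern}.  Every
  contact~$e$ in an odd block has $R_0(x_e)>0$ and $R_h(x_e)\le0$ for
  all $h\in[k-1]$.  So the $k$ odd blocks lie in the $k$ windows, and
  $A$ satisfies condition~(ii), too.

  The gates $(R_h,I_h)$ still depend on~$A$, but there are at most
  $N_j^{k-1}$ possible lists of them.  Let $\mathcal B$ be the set of
  polygons with the list that has the largest total weight.  Then
  Lemma~\ref{lem:pattern} applies to~$\mathcal B$, and
  \[
    2(k+1)\,n^{7/6}\ \ge\ \sum_{A\in\mathcal B}w_A\ \ge\
    \frac{E}{48k\,N_i\,N_j^{k-1}} .
  \]
  For large~$n$, this contradicts $E\ge n^\alpha/5$.
\end{proof}

\section{Bounds on the Density}
\label{sec:density}

Together, our two theorems give the following bounds.

\begin{corollary}\label{cor:density}
  We have $\emax(n)\in\Omega\big(n\,(\log n/\log\log n)^2\big)$ and,
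  for every $\eps>0$, $\emax(n)\in\bigO(n^{4/3+\eps})$.
\end{corollary}

\begin{proof}
  The upper bound is Theorem~\ref{thm:upper}.  For the lower bound,
  let $C\ge1$ be a constant such that the surface of
  Theorem~\ref{thm:lower} has $N\le m^{Cm}$ polygons.  For large~$n$,
  put $m=\lfloor\log n/(C\log\log n)\rfloor$.  Then $N\le n$.  We take
  $\lfloor n/N\rfloor$ disjoint translates of the surface and add
  isolated triangles until there are $n$ polygons.  The translates
  contain at least $n/2$ polygons, so the adjacency graph has at least
  $m^2n/6$ edges.
\end{proof}

\section{Conclusion and Open Problems}
\label{sec:open}

We have shown that the average degree of a realizable graph can be
almost the square of that of a hypercube of the same size, and that it
is in $\bigO(n^{1/3+\eps})$.  We were not able to close the remaining
gap, which is still polynomial.  The exponent~$4/3$ comes from the
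planar separation problem of Lemma~\ref{lem:tiles}, and we do not
expect it to be optimal for surfaces.

\begin{question}
  Is $\emax(n)\in n^{1+o(1)}$?
\end{question}

Our construction prescribes the values of a quadratic form on the
vectors~$c_k$.  A form in $\bigO(m)$ variables has only $\bigO(m^2)$
coefficients, so a higher power of the logarithm seems to require a
new idea.

\begin{question}
  Is $\emax(n)\in\bigO(n\log^2n)$?
\end{question}

Finally, the surfaces of Theorem~\ref{thm:lower} have a boundary,
unlike those of McMullen et al.

\begin{question}
  Are there closed convex-polyhedral surfaces with $n$ polygons and
  $\omega(n\log n)$ adjacencies?
\end{question}

\begin{thebibliography}{9}

\bibitem{AKKLSVW} E.~Arseneva, L.~Kleist, B.~Klemz, M.~L\"offler,
  A.~Schulz, B.~Vogtenhuber, and A.~Wolff.  Adjacency graphs of
  polyhedral surfaces.  In \emph{Proc.\ 37th Symposium on
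    Computational Geometry (SoCG)}, volume 189 of LIPIcs, pages
  11:1--11:17, 2021.  Full version: arXiv:2103.09803.

\bibitem{CF} B.~Chazelle and J.~Friedman.  A deterministic view of
  random sampling and its use in geometry.  \emph{Combinatorica},
  10(3):229--249, 1990.

\bibitem{CEGSW} K.~L. Clarkson, H.~Edelsbrunner, L.~J. Guibas,
  M.~Sharir, and E.~Welzl.  Combinatorial complexity bounds for
  arrangements of curves and spheres.  \emph{Discrete Comput.\ Geom.},
  5:99--160, 1990.

\bibitem{Evans} W.~Evans, P.~Rz\k{a}\.{z}ewski, N.~Saeedi, C.-S. Shin,
  and A.~Wolff.  Representing graphs and hypergraphs by touching
  polygons in 3D.  In \emph{Proc.\ Graph Drawing and Network
    Visualization (GD)}, 2019.  arXiv:1908.08273.

\bibitem{Matousek} J.~Matou\v{s}ek.  Cutting hyperplane arrangements.
  \emph{Discrete Comput.\ Geom.}, 6:385--406, 1991.

\bibitem{MSW} P.~McMullen, Ch.~Schulz, and J.~M. Wills.  Polyhedral
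  2-manifolds in $E^3$ with unusually large genus.  \emph{Israel J.\
    Math.}, 46(1--2):127--144, 1983.

\bibitem{Schulz} A.~Schulz.  Side-contact representations with convex
  polygons in 3D: New results for complete bipartite graphs.  In
  \emph{Proc.\ Graph Drawing and Network Visualization (GD)}, 2023.
  arXiv:2308.00380.

\bibitem{Yekhanin} S.~Yekhanin.  Locally decodable codes.
  \emph{Found.\ Trends Theor.\ Comput.\ Sci.}, 6(3):139--255, 2012.

\bibitem{Ziegler} G.~M. Ziegler.  Polyhedral surfaces of high genus.
  In \emph{Discrete Differential Geometry}, volume~38 of Oberwolfach
  Seminars, pages 191--213.  Birkh\"auser, 2008.

\end{thebibliography}

\end{document}
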